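# An elementary classification of the Hopf projections of the FKM foliations with multiplicities (8,7)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domínguez-Vázquez and Kollross settled the last open case in the classification of polar foliations of complex and quaternionic projective spaces. They determined the Hopf projections of the two FKM foliations of $S^{31}$ with multiplicities $(8,7)$. We give a short proof of their theorem by linear algebra. The Hessian of the defining quartic determines the Clifford system, and a commutator identity then exhibits all compatible complex and quaternionic structures.

## 1. Introduction

A *Clifford system* on $\mathbb R^{2l}$ is a tuple of symmetric matrices $P_0,\dots,P_m$ with $P_iP_j+P_jP_i=2\delta_{ij}I$. Suppose that $m_1=m$ and $m_2=l-m-1$ are positive. Ferus, Karcher and Münzner [FKM] showed that the level sets of
$$
f(x)=\sum_{i=0}^m\langle P_ix,x\rangle^2
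$$
on the unit sphere form an isoparametric foliation with multiplicities $(m_1,m_2)$.

Up to congruence there are two such foliations with $(m_1,m_2)=(8,7)$. Fix a Clifford system $E_0,\dots,E_8$ on $\mathbb R^{16}$. On $V=\mathbb R^{16}\oplus\mathbb R^{16}$ put
$$
P_i=\begin{pmatrix}E_i&0\\0&\varepsilon E_i\end{pmatrix},\qquad \varepsilon=\pm1 .
$$
Call the resulting foliations $\mathcal F_+$ and $\mathcal F_-$. In [DK] they are denoted by $\mathcal F_{(8,7)}$ and $\mathcal F_{\underline{(8,7)}}$, respectively.

Let $N_{\mathbb C}(\mathcal F)$ be the number of congruence classes of polar foliations of $\mathbb CP^{15}$ whose pullback under the Hopf map is congruent to $\mathcal F$. Define $N_{\mathbb H}(\mathcal F)$ in the same way for $\mathbb HP^7$.

**Theorem** ([DK, Theorem 1.1]). *We have*
$$
N_{\mathbb C}(\mathcal F_+)=2,\qquad N_{\mathbb C}(\mathcal F_-)=1,\qquad N_{\mathbb H}(\mathcal F_+)=N_{\mathbb H}(\mathcal F_-)=1 .
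$$
*All these foliations of $\mathbb CP^{15}$ and $\mathbb HP^7$ are inhomogeneous.*

### Previous work

For $m_1\le m_2$, the projections of FKM foliations were classified by Domínguez-Vázquez [D] and by Domínguez-Vázquez and Gorodski [DG]. Their work rests on the fact that in this range the foliation determines the span of the $P_i$ [FKM, §4.6]. The pair $(8,7)$ lies outside this range.

The only proof of the Theorem that I know of is the original one in [DK]. It has two parts.

1. The identity component of the symmetry group is found by listing the closed connected groups between $\mathrm{Spin}(9)$ and $\mathrm{SO}(32)$, using Dynkin's classification of maximal subgroups. Candidates are then excluded using their cohomogeneities, the Hsiang–Lawson description of the orbits of $\mathrm{Spin}(9)\cdot\mathrm{SO}(2)$, and the inhomogeneity theorems of [FKM].
2. The complex and quaternionic structures are classified by the theory of [D, DG]. This uses weights, lowest weight diagrams, and Dynkin's conjugacy theorem for $\mathfrak{su}(2)$-subalgebras.

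In another context, Kogiso and Sato [KS] determined the Lie algebra of linear symmetries of quartics such as $f$, apart from a few low-dimensional cases. We do not use their result.

### What is new

The contribution of this paper is the proof, which needs none of the tools in 1 and 2.

* Lemma 1 shows that every symmetry preserves the span of the $P_i$ also for $(8,7)$. It uses one Hessian computation and the triangle inequality, and replaces part 1.
* Lemma 2 writes down all compatible structures explicitly, and replaces part 2.
* Inhomogeneity is deduced from Lemma 1 rather than taken as an input.

The reduction in Section 2, which varies the Hopf fibration instead of the foliation, comes from [X, D, DG]. The idea of studying an isoparametric quartic through the space of quadratic forms appears in Solomon [S]. Our final dimension count resembles the one used in [DK] to exclude the group $\mathrm{SO}(16)$.

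## 2. Setting

We use only the following standard background.

**(A)** The matrices $E_i$ generate the algebra of all real $16\times16$ matrices, and $E_0\cdots E_8=\pm I$. See [LM, Ch. I, §§4–5].

**(B)** The level sets of $f$ on $S^{31}$ are connected and form a polar foliation. The leaves $M_0=\{f=0\}$ and $M_1=\{f=1\}$ have dimensions $22$ and $23$, and all other leaves have dimension $30$. On the sphere, $f=\sin^2(2\operatorname{dist}(\cdot,M_0))$. See [M] and [FKM, §4].

**(C)** Let $\mathbb K\in\{\mathbb C,\mathbb H\}$ and $n\ge2$. Pullback under the Hopf map identifies the polar foliations of $\mathbb KP^n$ with the polar foliations of the sphere whose leaves are unions of Hopf fibres [D, Prop. 2.1], [DG, Prop. 2.1]. The isometries of $\mathbb KP^n$ are exactly the maps induced by orthogonal transformations that normalize the Hopf group $S^1$ or $S^3$.

Fix $\varepsilon$, and write $\mathcal F$ for the corresponding foliation. Put
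$$
G=\{g\in \mathrm O(V):f\circ g=f\}.
$$
An orthogonal map that permutes the leaves must preserve $M_0$, the only leaf of dimension $22$. By (B) it then preserves $f$. So $G$ is the full symmetry group of $\mathcal F$.

### Reduction to a conjugacy problem

A *complex structure* is an orthogonal matrix $J$ with $J^2=-I$. By a *$\mathbb C$-structure* we mean a line $\mathfrak a=\mathbb RJ$ spanned by a complex structure. By an *$\mathbb H$-structure* we mean a space $\mathfrak a=\operatorname{span}(J_1,J_2,J_3)$, where $J_1,J_2$ are anticommuting complex structures and $J_3=J_1J_2$.

All $\mathbb K$-structures are conjugate under $\mathrm O(V)$, and the orbits of $\exp\mathfrak a$ are the fibres of a Hopf map. Call $\mathfrak a$ *admissible* if these fibres lie in leaves of $\mathcal F$. This means that $\exp\mathfrak a\subset G$, or equivalently that $\mathfrak a\subset\operatorname{Lie}(G)$. We claim that
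$$
N_{\mathbb K}(\mathcal F)=\#\{G\text{-conjugacy classes of admissible }\mathbb K\text{-structures}\}. \tag{1}
$$

Indeed, let $\mathfrak a_0$ define the fixed Hopf map $\pi$. By (C), the foliations to be counted are the $\pi(u^{-1}\mathcal F)$ with $u\in \mathrm O(V)$ and $u\mathfrak a_0u^{-1}$ admissible. Those given by $u$ and $v$ are congruent exactly when $vhu^{-1}\in G$ for some orthogonal $h$ normalizing $\mathfrak a_0$. This says that $u\mathfrak a_0u^{-1}$ and $v\mathfrak a_0v^{-1}$ are $G$-conjugate, which proves (1).

### The Clifford span and its commutant

Give $\operatorname{End}(V)$ the inner product $(A,B)=\frac1{32}\operatorname{tr}(A^{\mathsf T}B)$. Left and right multiplication by orthogonal matrices are isometries for it. The $P_i$ form an orthonormal basis of $\mathcal P=\operatorname{span}(P_0,\dots,P_8)$, and
$$
PQ+QP=2(P,Q)I\qquad(P,Q\in\mathcal P). \tag{2}
$$
Every orthonormal basis of $\mathcal P$ gives the same quartic $f$.

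By (2), a unit vector $P\in\mathcal P$ is an orthogonal involution of $V$, and $PQP=2(P,Q)P-Q$. So conjugation by $P$ acts on $\mathcal P$ as minus the reflection in $P^\perp$. Products of pairs of reflections generate $\mathrm{SO}(\mathcal P)$. Hence
$$
G\text{ contains the unit vectors of }\mathcal P\text{ and induces every rotation of }\mathcal P. \tag{3}
$$

Let $\mathcal C$ be the algebra of matrices that commute with all the $P_i$. By (A), a matrix commuting with all the $E_i$ is scalar. A matrix anticommuting with all nine $E_i$ anticommutes with their product $\pm I$, so it is zero. Therefore
$$
\mathcal C=\left\{\begin{pmatrix}aI&bI\\cI&dI\end{pmatrix}: a,b,c,d\in\mathbb R,\ \text{ with } b=c=0\text{ if }\varepsilon=-1\right\}. \tag{4}
$$

## 3. Proof of the Theorem

**Lemma 1.** *Every $g\in G$ satisfies $g\mathcal Pg^{-1}=\mathcal P$, and hence $g\mathcal Cg^{-1}=\mathcal C$.*

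*Proof.* For a symmetric matrix $S$, define a symmetric matrix $T(S)$ by
$$
\langle T(S)x,x\rangle=\tfrac18\operatorname{tr}\bigl(S\operatorname{Hess}f(x)\bigr).
$$
Since $f\circ g=f$, we have $\operatorname{Hess}f(gx)=g\operatorname{Hess}f(x)\,g^{-1}$, and so $T(gSg^{-1})=gT(S)g^{-1}$. From
$$
\operatorname{Hess}f(x)=\sum_i\bigl(4\langle P_ix,x\rangle P_i+8(P_ix)(P_ix)^{\mathsf T}\bigr)
$$
we obtain
$$
T(S)=16\sum_{i=0}^8(S,P_i)P_i+\sum_{i=0}^8P_iSP_i .
$$
In particular $T(P_j)=(16+1-8)P_j=9P_j$. Thus $T$ is multiplication by $9$ on $\mathcal P$, and therefore also on $\mathcal P'=g\mathcal Pg^{-1}$.

Write an arbitrary $Q'\in\mathcal P'$ as $Q'=Q+C$, with $Q\in\mathcal P$ and $C\perp\mathcal P$. Then $T(C)=9C$, which reads
$$
\sum_{i=0}^8P_iCP_i=9C .
$$
Each of the nine summands has the same norm as $C$. By the equality case of the triangle inequality, each of them equals $C$. So $C\in\mathcal C$.

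It follows that the $9$-dimensional spaces $\mathcal P$ and $\mathcal P'$ both lie in $\mathcal P+\mathcal C$, which has dimension at most $13$ by (4). They therefore share a unit vector $P$. Relation (2) holds in $\mathcal P'$ as well as in $\mathcal P$, so
$$
2PC=(PQ'+Q'P)-(PQ+QP)=2(P,C)I=0 .
$$
Since $P$ is invertible, $C=0$. Hence $\mathcal P'=\mathcal P$. ∎

**Lemma 2.** *The admissible $\mathbb K$-structures are exactly the following:*

1. *the $\mathbb K$-structures contained in $\mathcal C$;*
2. *$\mathbb R\,PQ$ if $\mathbb K=\mathbb C$, and $\operatorname{span}(PQ,PR,QR)$ if $\mathbb K=\mathbb H$, where $P,Q$, respectively $P,Q,R$, are orthonormal in $\mathcal P$.*

*Proof.* Structures of type 1 are admissible, because orthogonal elements of $\mathcal C$ preserve $f$. The spaces of type 2 are $\mathbb K$-structures by (2). They are admissible because, for orthonormal $P,Q\in\mathcal P$, statement (3) gives
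$$
e^{tPQ}=P(\cos t\,P+\sin t\,Q)\in G .
$$

Conversely, let $\mathfrak a$ be admissible and not contained in $\mathcal C$. Let $J\in\mathfrak a$ be a complex structure. By Lemma 1, conjugation by $e^{tJ}$ preserves $\mathcal P$. Differentiating gives $[\mathcal P,J]\subset\mathcal P$. Taking $t=\pi/2$ shows that conjugation by $J$ is an involution $\sigma_J$ of $\mathcal P$. If $P\in\mathcal P$ is a unit vector with $\sigma_J(P)=-P$, then
$$
PJ=\tfrac12[P,J]\in\mathcal P\qquad\text{and}\qquad J=P\,(PJ). \tag{5}
$$

Suppose that $\mathfrak a=\mathbb RJ$. Since $J\notin\mathcal C$, the involution $\sigma_J$ is not the identity, so such a $P$ exists. Put $Q=PJ$. The pair $P,Q$ is orthonormal because the pair $I,J$ is. By (5), $Q\in\mathcal P$ and $J=PQ$.

Suppose that $\mathfrak a=\operatorname{span}(J_1,J_2,J_3)$. The three involutions $\sigma_{J_1},\sigma_{J_2},\sigma_{J_3}$ commute, their product is the identity, and they are not all the identity. So, after a cyclic permutation of the indices, they have a common unit eigenvector $P$ with eigenvalues $-1,-1,+1$. Put $Q=PJ_1$ and $R=PJ_2$. The triple $P,Q,R$ is orthonormal because the triple $I,J_1,J_2$ is. By (5), $Q,R\in\mathcal P$ and
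$$
J_1=PQ,\qquad J_2=PR,\qquad J_3=PQPR=-QR. \qquad ∎
$$

### Counting the classes

The group $\mathrm{SO}(9)$ is transitive on orthonormal pairs and on orthonormal triples. So by (3), for each $\mathbb K$ the structures of type 2 are all $G$-conjugate. They are not contained in $\mathcal C$, since $PQ$ anticommutes with $P$. By Lemma 1 they are therefore not conjugate to structures of type 1.

It remains to read off the structures of type 1 from (4).

* If $\varepsilon=-1$, then $\mathcal C$ contains no nonzero skew-symmetric matrix, so there are none.
* If $\varepsilon=+1$, the skew-symmetric matrices in $\mathcal C$ form the line spanned by $\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$. So there is exactly one $\mathbb C$-structure of type 1, and no $\mathbb H$-structure of type 1.

By (1), $N_{\mathbb C}(\mathcal F_+)=2$ and $N_{\mathbb C}(\mathcal F_-)=N_{\mathbb H}(\mathcal F_+)=N_{\mathbb H}(\mathcal F_-)=1$.

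### Inhomogeneity

Suppose that a Hopf projection of $\mathcal F$ is the orbit foliation of a group of isometries. By (C), these isometries lift to orthogonal maps. The group of all their lifts contains the Hopf group, so its orbits are the leaves of $\mathcal F$. Hence $G$ is transitive on every leaf.

Consider the set
$$
D=\{x\in S^{31}: Cx=0\text{ for some nonzero }C\in\mathcal C\}.
$$
It contains the unit vectors $(w,0)$, and it is $G$-invariant by Lemma 1. So it contains a leaf.

On the other hand, by (4) the two components of any point of $D$ are linearly dependent. Thus $D$ lies in the image of the smooth map
$$
S^1\times S^{15}\to S^{31},\qquad(\theta,w)\mapsto(\cos\theta\,w,\ \sin\theta\,w).
$$
This image has dimension at most $16$, whereas every leaf has dimension at least $22$ by (B). This contradiction completes the proof of the Theorem. ∎

## 4. Two remarks

Neither remark is needed for the Theorem.

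**The full symmetry group.** The identity component of $G$ is computed in [DK]. Lemma 1 gives the whole group. The even products of unit vectors of $\mathcal P$ form a subgroup $\mathrm{Spin}(9)\subset G$ that induces $\mathrm{SO}(\mathcal P)$. Since $\dim\mathcal P$ is odd, any $g\in G$ can be multiplied by an element of $\mathrm{Spin}(9)$ so that it acts on $\mathcal P$ as $\pm\mathrm{id}$. The plus sign means that the product lies in $\mathcal C$.

For $\varepsilon=+1$ the minus sign is impossible, because $P_0\cdots P_8=\pm I$. So $G=\mathrm{Spin}(9)\cdot\mathrm O(2)$. For $\varepsilon=-1$ the minus sign is realized by swapping the two summands of $V$. So $G=\mathrm{Spin}(9)\cdot\Gamma$, where $\Gamma\subset\mathrm O(2)$ is the group of the eight signed permutation matrices.

**Why $(8,7)$ is a borderline case.** For a general Clifford system $P_0,\dots,P_m$ on $\mathbb R^{2l}$, the same computation shows that $T$ is self-adjoint, acts on $\mathcal P$ as the scalar $l-m+1=m_2+2$, and has norm at most $m+1=m_1+1$ on $\mathcal P^\perp$. If $m_1\le m_2$, then $\mathcal P$ is the top eigenspace of $T$. Lemma 1 is then immediate, and Lemma 2 follows with the same proof. So both lemmas also hold for all the FKM foliations treated in [D, DG]. For $(8,7)$ the two numbers $m_2+2$ and $m_1+1$ coincide, and the last paragraph of the proof of Lemma 1 is the only extra step required.
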